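\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\G}

\title{Length functions and diagonals in rectangle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charney and Margolis showed that a minimal action of a two-dimensional right-angled Artin group on a CAT(0) rectangle complex can be recovered from its translation lengths. We give a short proof, based on the fact that the Euclidean metric agrees with a multiple of the $\ell^1$ metric along the diagonal directions of a flat. For cellular actions, the proof applies to arbitrary groups.
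\end{abstract}

\maketitle

\section{Introduction}

An isometric action of a group $G$ on a metric space $(X,d)$ has a length function $l(g)=\inf_{x\in X} d(x,gx)$. A theorem of Culler and Morgan \cite{CuMo} says that this function is a complete invariant of minimal, semi-simple actions on $\R$-trees. It is the starting point for the compactification of Culler and Vogtmann's Outer Space \cite{CuVo}.

Charney and Margolis \cite{ChMa} found a counterpart in dimension two. Recall that the \emph{right-angled Artin group} $\AG$ of a finite simplicial graph $\G$ has a generator for each vertex and a commutation relation for each edge. A proper, semi-simple action of $\AG$ on a 2-dimensional CAT(0) rectangle complex is called \emph{minimal} if every point lies in the minset of some $\Z^2$-subgroup. The purpose of this paper is to give a simpler proof of their theorem.

\begin{maintheorem}[Charney--Margolis]
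Let $\G$ be a graph without triangles or isolated vertices. If two minimal actions of $\AG$ on 2-dimensional CAT(0) rectangle complexes $X$ and $X'$ have the same length function, then there is an equivariant isometry from $X$ onto $X'$.
\end{maintheorem}

The proof in \cite{ChMa} has two parts. The first recovers the distance between two minsets by approximating CAT(0) axes, which involves classifying links and straightening paths in planar strips with slits. The second rebuilds $X$ from the minsets that have corners. It uses Servatius' description of centralizers, and it treats the case that $\G$ is a star by the Culler--Morgan theorem.

We will not need to locate axes or corners. Let $\rho$ be the $\ell^1$ metric of $X$ divided by $\sqrt2$. Then $\rho\le d$, with equality along the four diagonal directions of any flat. We bound translation lengths from below in $X$ using $\rho$, and from above in $X'$ using the triangle inequality. Long, nearly diagonal segments cancel when the two bounds are compared, and we are left with an inequality for closed chains of minsets (Theorem~\ref{chains}). A shortest path argument turns this inequality into a rule for placing each minset of $X$ on its partner in $X'$. Each pair of opposite diagonals imposes one linear condition on the placement, and two conditions determine a translation of the plane. For cellular actions, the argument uses nothing about the group (Theorem~\ref{main}).

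We keep two ideas from \cite{ChMa}: the isometry is assembled one minset at a time, and the length of a product is estimated along a periodic broken path, as for trees. The shortest path argument is the classical construction of a potential on a network with no negative cycles, familiar also from Rockafellar's theorem on cyclic monotonicity \cite{Roc}.

The case of unit squares is due to Margolis \cite{Mar}, and Vijayan \cite{Vij} used the Main Theorem to compactify the space of minimal actions. The $\ell^1$ metric is also the basis of the work of Beyrer and Fioravanti \cite{BeFi}, who prove that a large class of actions on irreducible cube complexes, of any finite dimension, are determined by their $\ell^1$ length functions. That is a different hypothesis, since $l$ does not determine the $\ell^1$ length function. For example, $\Z^2$ preserves both the unit square tiling of the plane and a tiling by squares turned through $45^\circ$.


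\section{Rectangle complexes}

Throughout, $(X,d)$ is a 2-dimensional CAT(0) complex built from Euclidean rectangles. As in \cite{ChMa}, only finitely many edge lengths occur. Let $\rho$ be the path metric obtained by giving each rectangle the norm $(|a_1|+|a_2|)/\sqrt2$, and each edge $1/\sqrt2$ times its length. This norm is at most the Euclidean norm, so
$$\rho\le d.$$
A sequence $(x_0,\dots,x_n)$ is \emph{aligned} if $\rho(x_0,x_n)=\sum\rho(x_{i-1},x_i)$. Subsequences of aligned sequences are aligned. We say that $m$ is \emph{between} $x$ and $y$ if $(x,m,y)$ is aligned.

Through each interior point of an edge there passes a \emph{wall}, obtained by continuing perpendicularly across all adjacent rectangles, and so on. Thus our walls are the usual hyperplanes together with their parallel copies, and they contain no vertices. We use the following standard facts. See \cite{Sag, Che, Hag} for cube complexes, and \cite[\S2]{BeFi} for variable edge lengths.

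\begin{enumerate}
\item[(W1)] A wall is convex and its complement has two components, its \emph{sides}. If each side of one wall meets each side of another, then the two walls intersect. Since $\dim X=2$, no three distinct walls intersect pairwise.
\item[(W2)] The number $\sqrt2\,\rho(x,y)$ is the measure of the set of walls separating $x$ from $y$, where the walls through an edge are measured by length along that edge. Hence a sequence is aligned if and only if no wall separates more than one of the pairs $x_{i-1},x_i$.
\item[(W3)] Any three points have a \emph{median}, a point between each two of them. The median of three vertices is a vertex. A convex subcomplex contains every point between two of its points.
\end{enumerate}

A \emph{flat} is an isometrically embedded copy $M$ of $\E^2$. Near any of its points, $M$ is the cone on a circle embedded in the link. The link is a graph, so this circle is a union of edges. It follows that $M$ meets each open cell in an open and closed subset, so $M$ is a convex subcomplex, tiled by a rectangular grid. A wall which meets $M$ does so in a line parallel to the grid. In grid coordinates, the restriction of $\rho$ to $M$ is given by the norm $(|a_1|+|a_2|)/\sqrt2$, and a convex subcomplex of $M$ is a product of two closed intervals.

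Call two points of a flat \emph{oblique} if they differ in both grid coordinates. Alignment is not in general a local property, but it does propagate across oblique pairs.

\begin{lemma}\label{local}
Let $p,q$ be oblique points of a flat. If $(x,p,q)$ and $(p,q,y)$ are aligned, then so is $(x,p,q,y)$.
\end{lemma}

\begin{proof}
If not, then by (W2) some wall $W$ separates $\{x,y\}$ from $\{p,q\}$. Since $p,q$ are oblique, they are separated by two walls $W_1,W_2$ which cross in the flat, and we may choose these to miss $x$ and $y$. By (W2), each $W_i$ separates $\{x,p\}$ from $\{q,y\}$. So each side of $W$ meets each side of $W_i$. Thus $W,W_1,W_2$ intersect pairwise, contrary to (W1).
\end{proof}


\section{Length functions and minimality}

Let a group $G$ act on $X$ by isometries. The action is \emph{proper} if each point has a neighborhood $B$ with $gB\cap B\neq\emptyset$ for only finitely many $g$. It is \emph{semi-simple} if the infimum defining $l(g)$ is always attained. The \emph{minset} of a subgroup $H$ is
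$$M_H=\{x\in X\mid d(x,hx)=l(h)\text{ for all }h\in H\}.$$
From now on, $H$ and $K$ denote subgroups isomorphic to $\Z^2$, not necessarily maximal, and ``minset'' means the minset of such a subgroup.

\begin{definition}
The action is \emph{minimal} if it is proper and semi-simple and the minsets cover $X$.
\end{definition}

Suppose the action is minimal. By the Flat Torus Theorem \cite[II.7.1]{BH}, $M_H$ is a non-empty convex set which splits as $Y\times\E^2$, with $H$ acting trivially on $Y$ and as a lattice of translations on $\E^2$. Since $\dim X=2$, the factor $Y$ is a point and $M_H$ is a flat. Flats are subcomplexes, so every cell lies in a minset.

The action of $H$ extends to a simply transitive action of $V_H=H\otimes\R$ on $M_H$ by translations, which we write as $x\mapsto x+a$. This gives $V_H$ an inner product. It is determined by the length function, because $|h|=l(h)$ for $h\in H$. Conjugation by $g\in G$ induces a linear isometry $a\mapsto ga$ from $V_H$ to $V_{gHg^{-1}}$, and $g(x+a)=gx+ga$.

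A \emph{diagonal} of $M_H$ is one of the four unit vectors in $V_H$ at angle $\frac{\pi}{4}$ to the gridlines. For a diagonal $u$, and for $x\in M_H$, $a\in V_H$ and $T\ge0$, we have
\begin{equation}\label{diagonal}
\rho(x,x+a)\ge\langle a,u\rangle,\qquad \rho(x,x+Tu)=T.
\end{equation}

We say that the action \emph{preserves diagonals} if every $g\in G$ takes the diagonals of every minset $M$ to those of $gM$. Such an action preserves $\rho$. Cellular actions clearly preserve diagonals, and a reader interested only in these may skip the next lemma.

\begin{lemma}\label{regrid}
Given a minimal action of $\AG$ on $X$, we can change the rectangle structure of $X$, without changing $d$, so that the action preserves diagonals.
\end{lemma}

\begin{proof}
Call a minset \emph{isolated} if it meets every other minset in at most one point. If $M$ is not isolated, then the frontier in $M$ of some $M\cap N$ contains a segment, and any such segment is parallel to the grid. So every $g$ takes the diagonals of $M$ to those of $gM$.

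Choose one $M=M_H$ from each orbit of isolated minsets. For each $N$ in its orbit, choose an element taking $M$ to $N$ and use it to transport the grid of $M$ to $N$. The points where $N$ meets other minsets are still vertices, so we obtain a rectangle structure with the same metric. It remains to see that an element $g$ stabilizing $M$ acts on it by a translation. The group $\AG$ is bi-orderable \cite{DuTh}, so it is torsion-free and has unique roots. In particular the action is free, so $g^2$ acts on $M$ by a translation and $(hgh^{-1})^2=g^2$ for all $h\in H$. Hence $g$ commutes with the lattice $H$, and is a translation.
\end{proof}


\section{Pairs of minsets}

In this section $G$ acts minimally on $X$. The first lemma is a form of \cite[Lemma 4.3]{ChMa}.

\begin{lemma}\label{lines}
Let $x\in M_H\cap M_K$, $a\in V_H$ and $b\in V_K$. If $x+ta=x+tb$ for all $t\ge0$, then the same holds for all $t\in\R$.
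\end{lemma}

\begin{proof}
The multiples of $(a,b)$ return arbitrarily close to $0$ in the compact group $V_H/H\times V_K/K$. So, along a sequence of integers $n\to\infty$, there are $h_n\in H$ and $k_n\in K$ with $|h_n-na|\to0$ and $|k_n-nb|\to0$. Then $k_n^{-1}h_nx\to x$. By properness, we may assume that $k_n^{-1}h_n$ is independent of $n$. Fix one index $m$. The element $h_mh_n^{-1}=k_mk_n^{-1}$ lies in $H\cap K$, and it takes $x$ to a point of $M_H\cap M_K$ at bounded distance from $x-na$. As $M_H\cap M_K$ is closed and convex, it contains the line $x+\R a$. This line in $M_K$ agrees with $t\mapsto x+tb$ for $t\ge0$, hence for all $t$.
\end{proof}

We will be concerned with $\rho$-geodesics that arrive along a diagonal of one minset and leave along a diagonal of another.

\begin{definition}
Let $u$ be a diagonal of $M_H$ and $v$ a diagonal of $M_K$. A \emph{step from $u$ to $v$} is a pair $(x,y)\in M_H\times M_K$ such that $(x-Tu,\,x,\,y,\,y+Tv)$ is aligned for all $T\ge0$.
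\end{definition}

Note that $(y,x)$ is then a step from $-v$ to $-u$.

\begin{lemma}\label{meeting}
Suppose that $M_H\cap M_K\neq\emptyset$.
\begin{enumerate}
\item Every $(x,y)\in M_H\times M_K$ is a step from some $u$ to some $v$.
\item If there is a step from a diagonal $u$ of $M_H$ to a diagonal $v$ of $M_K$, then there is a step from $v$ to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose grid coordinates $M_H=A_1\times A_2$ and $M_K=B_1\times B_2$ which agree on the subcomplex $R=M_H\cap M_K=I_1\times I_2$. Let $T_j$ be the tree formed by gluing the lines $A_j$ and $B_j$ along the interval $I_j$. For $x\in M_H$ and $y\in M_K$, the median of $x$, $y$ and a point of $R$ lies in $R$, so
$$\rho(x,y)=\min_{r\in R}\,\bigl(\rho(x,r)+\rho(r,y)\bigr)=\tfrac1{\sqrt2}\bigl(d_{T_1}(x_1,y_1)+d_{T_2}(x_2,y_2)\bigr).$$
Thus alignment in $M_H\cup M_K$ can be checked in the two trees separately. A diagonal $u$ amounts to a choice of an end $u_j$ of each $A_j$, and likewise $v$ to a choice of an end $v_j$ of each $B_j$.

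(1) The segment $[x_j,y_j]$ can be prolonged without backtracking by one of the two rays of $A_j$ at $x_j$, and then by one of the two rays of $B_j$ at $y_j$. These rays define $-u$ and $v$.

(2) A step from $u$ to $v$ exists if and only if $-u_j$ and $v_j$ are distinct ends of $T_j$ for $j=1,2$. (For sufficiency, take $x_j$ and $y_j$ far out toward these ends.) By Lemma~\ref{lines}, $I_j$ is not a half-line. If $I_j$ is compact, the condition at $j$ always holds. If $I_j$ is a line, it says that $u_j=v_j$. In both cases it is symmetric in $u$ and $v$.
\end{proof}

\begin{lemma}\label{disjoint}
Suppose that $M_H\cap M_K=\emptyset$. Then there are points $x\in M_H$, $y\in M_K$ and diagonals $u,v$ such that $(x,y)$ is a step from $u$ to $v$ and $(y,x)$ is a step from $v$ to $u$.
\end{lemma}

\begin{proof}
Choose vertices $x\in M_H$ and $y\in M_K$ with $\rho(x,y)$ minimal. A wall separating $x$ from $y$ misses $M_H$. For otherwise some vertex $z\in M_H$ would lie on the same side as $y$, and the median of $x,y,z$ would be a vertex of $M_H$ closer to $y$. Likewise, such a wall misses $M_K$.

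Call a wall \emph{common} if it meets both minsets. A common wall intersects every wall separating $x$ from $y$, so by (W1) the common walls are pairwise disjoint. They therefore cut each of the two minsets in parallel lines. Choose any diagonal $u$ of $M_H$, and call the side of a common wall into which $u$ points \emph{positive}. For two common walls, three of the four intersections of sides meet $M_H$, so the fourth is empty and the positive sides are nested. Hence some diagonal $v$ of $M_K$ points into the positive side of every common wall.

If $(x-Tu,x,y,y+Tv)$ were not aligned, then by (W2) and the first paragraph some common wall would separate $x-Tu$ from $x$ and $y$ from $y+Tv$. It would have $x$ on its positive side and $y$ on its negative side. But no common wall separates $x$ from $y$. The same argument applies to $(y-Tv,y,x,x+Tu)$.
\end{proof}


\section{Chains of minsets}

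In this section and the next, $G$ acts minimally on $(X,d)$ and $(X',d')$, preserving diagonals, and the length functions $l$ and $l'$ are equal. Write $M'_H$ for the minset of $H$ in $X'$. The same Euclidean plane $V_H$ acts on both $M_H$ and $M'_H$. Diagonals, steps and the metric $\rho$ will always refer to $X$.

A \emph{chart} for $H$ is a map $\alpha\colon M_H\to M'_H$ commuting with $V_H$. Charts are isometries, and there is exactly one taking a given point of $M_H$ to a given point of $M'_H$. If $\alpha$ is a chart, the others are the maps $\alpha+a$ with $a\in V_H$. Our task is to choose charts which fit together.

A \emph{frame} is a triple $s=(H,u,\alpha)$, where $u$ is a diagonal of $M_H$ and $\alpha$ is a chart for $H$. The group acts on frames by $gs=(gHg^{-1},gu,g\alpha g^{-1})$. A \emph{step} from $(H,u,\alpha)$ to $(K,v,\beta)$ is a step $(x,y)$ from $u$ to $v$, and its \emph{cost} is
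$$d'(\alpha x,\beta y)-\rho(x,y).$$
The action of $G$ preserves steps and their costs. A \emph{chain} from $s_0$ to $s_n$ is a sequence of steps $s_0\to s_1\to\dots\to s_n$, and its cost is the sum of their costs.

\begin{theorem}\label{chains}
For every frame $s$ and every $g\in G$, every chain from $s$ to $gs$ has non-negative cost.
\end{theorem}

The idea is to separate consecutive steps by long, nearly diagonal translations. This produces a periodic $\rho$-geodesic in $X$, which we compare with its copy in $X'$.

\begin{proof}
Let the frames be $s_i=(H_i,u_i,\alpha_i)$ for $0\le i\le n$, where we may assume $n\ge1$. Let $(x_{i-1},y_i)$ be the step from $s_{i-1}$ to $s_i$, and put $x_n=gx_0$. Thus $x_i$ and $y_i$ lie in $M_{H_i}$. For large $T$ and $1\le i\le n$, choose $h_i$ in the lattice $H_i$ at bounded distance from $Tu_i$, and define $a_i\in V_{H_i}$ by $h_ix_i=y_i+a_i$. Then $a_i-Tu_i$ is bounded. So $a_i$ lies in the same open quadrant as $u_i$, and
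\begin{equation}\label{defect}
|a_i|-\langle a_i,u_i\rangle\to0\qquad\text{as }T\to\infty.
\end{equation}
Set $w_0=1$, $w_i=h_1\cdots h_i$ and $w=w_ng$. We estimate the translation length of $w$ in each space.

In $X$, let $p_i=w_{i-1}y_i$ and $q_i=w_ix_i$. Then $q_n=wq_0$, and we extend both sequences by $p_{i+n}=wp_i$ and $q_{i+n}=wq_i$. Each pair $p_i,q_i$ is oblique. For $1\le i\le n$,
$$(p_i,\,q_i,\,p_{i+1},\,q_{i+1})=w_i\,(x_i-a_i,\;x_i,\;y_{i+1},\;y_{i+1}+a_{i+1}),$$
where $y_{n+1},a_{n+1},u_{n+1}$ stand for $gy_1,ga_1,gu_1$. This quadruple is aligned. Indeed, $(x_i,y_{i+1})$ is a step from $u_i$ to $u_{i+1}$, and for large $S$ the point $x_i-a_i$ is between $x_i-Su_i$ and $x_i$, while $y_{i+1}+a_{i+1}$ is between $y_{i+1}$ and $y_{i+1}+Su_{i+1}$. Applying Lemma~\ref{local} to $(p_1,p_i,q_i,q_{i+1})$, we see by induction that $(p_1,q_1,\dots,p_i,q_i)$ is aligned for all $i$. Hence by \eqref{diagonal}, for all $m\ge1$,
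$$d(p_1,w^mp_1)\ge\rho(p_1,w^mp_1)\ge m\sum_{i=1}^n\bigl(\rho(x_{i-1},y_i)+\langle a_i,u_i\rangle\bigr).$$
Since $d(p_1,w^mp_1)\le m\,d(z,wz)+2d(p_1,z)$ for every $z\in X$, it follows that
$$l(w)\ge\sum_{i=1}^n\bigl(\rho(x_{i-1},y_i)+\langle a_i,u_i\rangle\bigr).$$

In $X'$, let $p'_i=w_{i-1}\alpha_iy_i$ and $q'_i=w_i\alpha_ix_i$. Then $q'_n=wq'_0$, because $\alpha_n=g\alpha_0g^{-1}$. The triangle inequality for $q'_0,p'_1,q'_1,\dots,p'_n,q'_n$ gives
$$l'(w)\le\sum_{i=1}^n\bigl(d'(\alpha_{i-1}x_{i-1},\alpha_iy_i)+|a_i|\bigr).$$
As $l(w)=l'(w)$, the cost of the chain is at least $\sum(\langle a_i,u_i\rangle-|a_i|)$. This tends to $0$ by \eqref{defect}.
\end{proof}

\begin{corollary}\label{pattern}
If $M'_H\cap M'_K\neq\emptyset$, then $M_H\cap M_K\neq\emptyset$.
\end{corollary}

\begin{proof}
Suppose not, and take $x,y,u,v$ from Lemma~\ref{disjoint}. Choose charts with $\alpha x=\beta y\in M'_H\cap M'_K$. The chain $(H,u,\alpha)\to(K,v,\beta)\to(H,u,\alpha)$ with steps $(x,y)$ and $(y,x)$ has cost $-2\rho(x,y)<0$, a contradiction.
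\end{proof}


\section{Main theorem}

We can now choose the charts.

\begin{proposition}\label{map}
There is an equivariant, 1-Lipschitz map $\Psi\colon X'\to X$ whose restriction to each $M'_H$ is the inverse of a chart.
\end{proposition}

\begin{proof}
In this proof we allow only steps between minsets that intersect. Write $s\sim t$ if there is a chain, possibly empty, from some $G$-translate of the frame $s$ to the frame $t$. By Lemma~\ref{meeting}(2), this is an equivalence relation. Choose a base frame $s_0$ in each class, and for $t\sim s_0$ let $f(t)$ be the infimum of the costs of all chains from translates of $s_0$ to $t$. There is a chain from $t$ back to a translate of $s_0$. If it has cost $C$, then $f(t)\ge-C$ by Theorem~\ref{chains}. Thus $f$ is a real-valued, $G$-invariant function on frames, and
\begin{equation}\label{potential}
f(t)-f(s)\le c\qquad\text{whenever there is a step of cost $c$ from $s$ to $t$.}
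\end{equation}

For $x\in M_H$ and $T\ge0$, the pair $(x,x+Tu)$ is a step from $(H,u,\alpha)$ to $(H,u,\alpha+a)$. Its cost is $|Tu+a|-T$, which tends to $\langle a,u\rangle$ as $T\to\infty$. Applying \eqref{potential}, and then exchanging the two charts, we get
$$f(H,u,\alpha+a)=f(H,u,\alpha)+\langle a,u\rangle.$$
So replacing $\alpha$ by $\alpha+a$ changes $f(H,u,\alpha)-f(H,-u,\alpha)$ by $2\langle a,u\rangle$. The diagonals consist of a basis of $V_H$ and its negative. Hence there is a unique chart $\phi_H$ such that
\begin{equation}\label{balanced}
f(H,u,\phi_H)=f(H,-u,\phi_H)\qquad\text{for every diagonal $u$ of $M_H$.}
\end{equation}
By uniqueness, $\phi_{gHg^{-1}}=g\phi_Hg^{-1}$.

We claim that the maps $\phi_H^{-1}$ agree on overlaps. Suppose that $\phi_Hx=\phi_Ky$. By Corollary~\ref{pattern}, $M_H$ meets $M_K$, so by Lemma~\ref{meeting}(1), $(x,y)$ is a step from some $(H,u,\phi_H)$ to some $(K,v,\phi_K)$. Then $(y,x)$ is a step from $(K,-v,\phi_K)$ to $(H,-u,\phi_H)$. Both have cost $-\rho(x,y)$. If we add the two instances of \eqref{potential}, the left sides cancel by \eqref{balanced}, leaving $0\le-2\rho(x,y)$. Thus $x=y$, as claimed.

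The maps $\phi_H^{-1}$ therefore define an equivariant map $\Psi\colon X'\to X$. Its restriction to each cell preserves distances, so it is 1-Lipschitz.
\end{proof}

\begin{theorem}\label{main}
Let a group $G$ act minimally, preserving diagonals, on 2-dimensional CAT(0) rectangle complexes $X$ and $X'$. If the two length functions are equal, then there is an equivariant isometry from $X$ onto $X'$.
\end{theorem}

\begin{proof}
Take $\Psi\colon X'\to X$ from Proposition~\ref{map}, and let $\Phi\colon X\to X'$ be the map obtained by exchanging the roles of the two spaces. The composition $\Psi\Phi$ acts on each $M_H$ as translation by some $a_H\in V_H$. If $x\in M_H\cap M_K$, then $x+na_H=(\Psi\Phi)^nx=x+na_K$ for all integers $n\ge0$. By uniqueness of geodesics and Lemma~\ref{lines}, $x-a_H=x-a_K$. So the translations by $-a_H$ also fit together, and they give a 1-Lipschitz inverse of $\Psi\Phi$. Consequently, for all $x,y\in X$,
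$$d(x,y)\le d(\Psi\Phi x,\Psi\Phi y)\le d'(\Phi x,\Phi y)\le d(x,y).$$
Thus $\Phi$ preserves distances. It is equivariant, and it is onto since its image contains every $M'_H$.
\end{proof}

The Main Theorem follows by applying Lemma~\ref{regrid} to $X$ and $X'$ and then taking $G=\AG$ in Theorem~\ref{main}.


\end{document}
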